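\documentclass[11pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Chase}{\mathtt{Chase}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{Chasing Nested Convex Bodies with Inscribed Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In nested convex body chasing, a player must stay inside a shrinking sequence of convex sets, revealed one at a time, while traveling as little as possible. Bubeck, Klartag, Lee, Li and Sellke \cite{BKLLS} obtained the competitive ratio $O(\sqrt{dD\log d})$ in every $d$-dimensional normed space that has a $1$-strongly convex function with values in $[0,D]$ on the unit ball. This is within a logarithmic factor of optimal for all $\ell^p$ norms.

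We give a short and elementary proof of their theorem. The player moves to the center of a large inscribed ellipsoid, and then calls the same algorithm on a small ball around that center. One midpoint inequality bounds both the number of moves and their total length. The proof uses no facts about log-concave measures and no auxiliary chasing algorithm.
\end{abstract}

\section{Introduction}

We consider the \emph{nested convex body chasing} problem in a normed space $(\R^d,\|\cdot\|)$. A player stands at $x_0$, and nonempty closed convex sets
\[K_1\supseteq K_2\supseteq\dots\supseteq K_T\]
arrive one by one. The player must \emph{serve} the request $K_t$, by moving to some $x_t\in K_t$, before the next one is shown. With hindsight the best plan is a single move to $K_T$, at cost $\OPT=\dist(x_0,K_T)$. An online algorithm is \emph{$R$-competitive} if, for every $T$ and every such sequence,
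\[\sum_{t=1}^{T}\|x_t-x_{t-1}\|\le R\cdot\OPT.\]

Convex body chasing is due to Friedman and Linial \cite{FL}, who did not require the requests to be nested. For nested requests, Bansal, B\"ohm, Eli\'a\v{s}, Koumoutsos and Umboh \cite{BBEKU} found a ratio depending only on $d$, and Argue, Bubeck, Cohen, Gupta and Lee \cite{ABCGL} lowered it to $O(d\log d)$. Bubeck, Klartag, Lee, Li and Sellke \cite{BKLLS} then proved a bound that adapts to the norm. It equals $O(\sqrt{d\log d})$ in Euclidean space, where $\sqrt d$ is a lower bound.

To our knowledge, theirs has remained the only proof of that bound. The Steiner point methods of \cite{AGTG,Sellke} handle requests that are not nested, but their Euclidean ratio $O(\min(d,\sqrt{d\log T}))$ is linear in $d$ for long sequences. Christianson \cite{Christianson} recently showed that without nesting a linear ratio is unavoidable in every norm. The regularized selectors of Mart\'inez-Rubio and Guzm\'an \cite{MG} are designed for nested requests with $T\le d$, and their movement bounds also grow with $T$.

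\subsection{Notation and a Reduction}

Let $B$ be the closed unit ball of $\|\cdot\|$ and let $B(c,\rho)=c+\rho B$. We write $|\cdot|$ for the Euclidean norm and $U$ for its closed unit ball. An \emph{ellipsoid} with center $x$ is a set $x+AU$ with $A$ symmetric positive definite. Logarithms are natural.

A function $\phi:\R^d\to\R$ is \emph{$1$-strongly convex} if $\phi(y)\ge\phi(x)+\ip{\nabla\phi(x)}{y-x}+\frac12\|y-x\|^2$ for all $x,y$, where $\nabla\phi(x)$ may be a subgradient. Such a function is continuous. Using the definition twice at the midpoint gives
\begin{equation}\label{eq:sc}
\phi\Big(\frac{x+y}{2}\Big)\le\frac{\phi(x)+\phi(y)}{2}-\frac{\|x-y\|^2}{8}.
\end{equation}
Throughout, $\phi$ is $1$-strongly convex and $0\le\phi\le D$ on $B$. Taking $y=-x$ and $\|x\|=1$ in \eqref{eq:sc} shows that $D\ge\frac12$.

The earliest request not yet served is called \emph{pending}. Our algorithms look only at the pending request, so they are online. They may make several moves before serving it, since by the triangle inequality a direct move would cost no more. We begin with the usual doubling argument \cite{BBEKU,ABCGL}.

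\begin{lem}\label{lem:doubling}
Suppose that for each $c\in\R^d$ and $\rho>0$ there is an online procedure $\Chase(c,\rho)$ that starts and ends at $c$, travels at most $C\rho$, and stops only when the pending request misses $B(c,\rho)$ or no request is left. Then there is a $4C$-competitive algorithm.
\end{lem}

\begin{proof}
Stay at $x_0$ until some request $K$ excludes it, and put $\rho=\dist(x_0,K)$, so that $0<\rho\le\OPT$. Then run $\Chase(x_0,2^j\rho)$ for $j=0,1,2,\dots$ in turn. Let $J$ be the first index with $2^J\rho\ge\OPT$. Every request meets $B(x_0,2^J\rho)$, so all requests have been served by the end of call $J$. Since $2^J\rho\le2\,\OPT$, the total movement is at most $C\cdot2^{J+1}\rho\le4C\cdot\OPT$.
\end{proof}

\subsection{Our Results}

We give a new proof of the main theorem of \cite{BKLLS}, which is Theorem 5.2 there: for every norm and every $\phi$ as above, there is an $O(\sqrt{dD\log d})$-competitive algorithm for nested chasing. Theorem~\ref{thm:main} below is this statement with explicit constants. We do not revisit the independent first part of \cite{BKLLS}, on the Steiner point and memoryless algorithms.

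The algorithm of \cite{BKLLS} follows a weighted centroid of a slightly enlarged body. Its analysis has three parts. The number of moves is bounded by Gr\"unbaum's theorem for log-concave measures. The length of a move is bounded by the localization lemma and the Brascamp--Lieb inequality. Directions of small variance are handed to the Steiner point algorithm, whose cost is controlled through Borell's lemma, a comparison of width with variance, and John's theorem.

Two changes make all of these tools unnecessary. First, we define the center by a minimization over ellipsoids instead of an integral. Comparing the old minimizer with an ellipsoid centered halfway to the new one then bounds the number and the length of the moves together. Second, we do not single out narrow directions. We keep a center for as long as the requests meet a small ball around it, and serve those requests by a rescaled copy of the same algorithm. The radii of the small balls add up to at most half of the original radius, so the recursion costs a factor of $2$.

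Several ingredients are borrowed. Enlarging the body, weighting by $\phi$ at strength about $d\log d/D$, and charging movement to lost volume are ideas of \cite{BKLLS}. Cutting planes combined with cheap recursive calls appear in \cite{ABCGL}, where the recursion is on the dimension. The stability of minimizers under a strongly convex penalty is standard in online learning \cite{Shalev}. Inscribed ellipsoids were introduced as a substitute for centroids in cutting plane methods by Tarasov, Khachiyan and Erlikh \cite{TKE}.

\section{An Ellipsoid at the Midpoint}

A cut through the center of the largest ellipsoid in a convex body leaves room only for ellipsoids with at most $8/9$ of its volume. This goes back to \cite{TKE,Khachiyan}; see \cite{ZZL} for the history and a sharper constant. Here we prove a midpoint form of that inequality. The argument is adapted from the classical one and we claim no novelty for it. What matters for us is that it locates the center of the larger ellipsoid.

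\begin{lem}\label{lem:midpoint}
Let a compact convex set $\Omega$ contain ellipsoids $E,E'$ with centers $x,x'$, and suppose that $x\notin E'$. Then $\Omega$ contains an ellipsoid $F$ with center $\frac{x+x'}{2}$ such that
\[\vol(F)^2\ge\frac98\,\vol(E)\,\vol(E').\]
\end{lem}

\begin{proof}
The statement is invariant under invertible affine maps. So we may make $E'$ a Euclidean unit ball, rotate the axes of $E$ onto the coordinate directions, and move the midpoint to the origin. Then
\[E'=u+U,\qquad E=-u+AU,\qquad A=\mathrm{diag}(a_1,\dots,a_d),\quad a_1\ge\dots\ge a_d>0,\]
and $x\notin E'$ means that $|u|>\frac12$. Let $h(\theta)=\max_{y\in\Omega}\ip{\theta}{y}$ be the support function of $\Omega$. Since $\Omega$ contains $E'$ and $E$, for every $\theta\in\R^d$ we have
\[h(\theta)-\ip{\theta}{u}\ge|\theta|,\qquad h(\theta)+\ip{\theta}{u}\ge|A\theta|.\]
Put $P=(I+A)/2$ and $Q=(A+uu^\top)^{1/2}$. Adding the two inequalities gives $h(\theta)\ge|P\theta|\ge0$. Multiplying them and using Cauchy--Schwarz gives
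\[h(\theta)^2\ge\ip{\theta}{A\theta}+\ip{\theta}{u}^2=|Q\theta|^2.\]
The ellipsoids $PU$ and $QU$ have support functions $|P\theta|$ and $|Q\theta|$, so both lie in $\Omega$. If $a_1\ge2$ we take $F=PU$, because
\[\frac{(\det P)^2}{\det A}=\prod_{i=1}^d\frac{(1+a_i)^2}{4a_i}\ge\frac{(1+a_1)^2}{4a_1}\ge\frac98.\]
If $a_1<2$ we take $F=QU$, because
\[\frac{(\det Q)^2}{\det A}=1+\ip{u}{A^{-1}u}\ge1+\frac{|u|^2}{a_1}\ge\frac98.\qedhere\]
\end{proof}

\section{The Penalized Center and Its Movement}

Here we attach a center to each convex subset of $B$, and bound its total movement when each new set is at distance more than $r$ from the previous center. We fix the parameters
\[r=\frac{1}{400d^2},\qquad L=d\log\frac2r=d\log(800d^2),\qquad\alpha=\frac LD.\]
Since $\log800<7$ and $\log d\le d-1$, we have $L\le7d^2$.

Let $E_0$ be an ellipsoid of largest volume in $B$. We may center it at the origin, because $B$ also contains $\frac12E_0+\frac12(-E_0)$, which is the centered translate of $E_0$. We scale Lebesgue measure so that $\vol(E_0)=1$.

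\begin{defn}
Let $K\subseteq B$ be nonempty, closed and convex. An ellipsoid $E$ with center $x$ is \emph{admissible} for $K$ if $x\in K$ and $E\subseteq K+rB$. The \emph{potential} of $K$ is
\[\Phi(K)=\min_{E\text{ admissible}}\big(\alpha\phi(x)-\log\vol(E)\big).\]
We fix a minimizer and call its center $z(K)\in K$ the \emph{penalized center} of $K$.
\end{defn}

The ellipsoid $x+rE_0$ is admissible for every $x\in K$. The minimum is attained, because the pairs $(x,A)$ with $x\in K$, $A$ positive semidefinite and $x+AU\subseteq K+rB$ form a compact set, on which $e^{-\alpha\phi(x)}\det A$ is continuous and somewhere positive.

The idea of the next lemma is that the midpoint beats the average of two successive minimizers in both terms of the objective. Its ellipsoid gains a constant factor in volume, and its value of $\phi$ gains a multiple of the squared distance between the centers. It cannot beat the old minimizer, so the new minimum must be larger on both accounts.

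\begin{lem}\label{lem:centers}
Let $B\supseteq S_1\supseteq\dots\supseteq S_n$ be nonempty closed convex sets and let $z_i=z(S_i)$. Suppose that $S_{i+1}$ misses $B(z_i,r)$ for each $i<n$. Then
\[n\le\frac1{2r}\qquad\text{and}\qquad\sum_{i=1}^{n-1}\|z_{i+1}-z_i\|\le6\sqrt{DL}.\]
\end{lem}

\begin{proof}
Let $E_i$ be the minimizer for $S_i$ and let $\delta_i=\|z_{i+1}-z_i\|$. Both $E_i$ and $E_{i+1}$ lie in $S_i+rB$. By assumption $z_i\notin S_{i+1}+rB$, so $z_i\notin E_{i+1}$. Lemma~\ref{lem:midpoint} now provides an ellipsoid $F\subseteq S_i+rB$. Its center $(z_i+z_{i+1})/2$ lies in $S_i$, so $F$ is admissible for $S_i$. By \eqref{eq:sc} and the volume bound for $F$,
\[\Phi(S_i)\le\alpha\phi\Big(\frac{z_i+z_{i+1}}2\Big)-\log\vol(F)\le\frac{\Phi(S_i)+\Phi(S_{i+1})}2-\frac{\alpha\delta_i^2}{8}-\frac12\log\frac98.\]
Rearranging, and using $\log\frac98\ge\frac19$ and the AM--GM inequality, we get
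\begin{equation}\label{eq:progress}
\Phi(S_{i+1})-\Phi(S_i)\ge\frac19+\frac{\alpha\delta_i^2}{4}\ge\frac{\sqrt\alpha}{3}\,\delta_i.
\end{equation}

Every admissible ellipsoid lies in $2B$, and so has volume at most $2^d$. Hence $\Phi(S_1)\ge-d\log2$. The admissible ellipsoid $z_n+rE_0$ shows that $\Phi(S_n)\le\alpha D+d\log\frac1r$. Therefore the left sides of \eqref{eq:progress} sum to at most $\alpha D+d\log\frac2r=2L$. It follows that
\[n\le18L+1\le127d^2\le\frac1{2r}\qquad\text{and}\qquad\sum_{i=1}^{n-1}\delta_i\le\frac{6L}{\sqrt\alpha}=6\sqrt{DL}.\qedhere\]
\end{proof}

\section{Recursion on the Radius and Competitive Ratio $O(\sqrt{dD\log d})$}

Lemma~\ref{lem:centers} already lets a player stay within distance $r$ of nested requests in $B$. Getting inside them is the same problem in a ball of radius $r$, so Algorithm~\ref{alg:chase} calls itself there.

\begin{algorithm}[ht]
\caption{$\Chase(c,\rho)$, started with the player at $c$}\label{alg:chase}
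\DontPrintSemicolon
\While{there is a pending request $K$ and it meets $B(c,\rho)$}{
$S\leftarrow B\cap\rho^{-1}(K-c)$.\;
Serve $K$ by moving to $y=c+\rho\,z(S)$.\;
Run $\Chase(y,r\rho)$.\;
}
Move back to $c$.\;
\end{algorithm}

The point $y$ lies in $K$ because $z(S)\in S$. Each pass through the loop serves a request before making its recursive call, so every call terminates on a finite sequence of requests. By construction a call starts and ends at $c$, and stops only when the pending request misses $B(c,\rho)$ or no request is left.

\begin{lem}\label{lem:cost}
Let $C=4+12\sqrt{DL}$. A call $\Chase(c,\rho)$ travels at most $C\rho$, including its recursive calls.
\end{lem}

\begin{proof}
We use induction on the number of requests served during the call. If there are none, the player does not move. Otherwise let $S_1\supseteq\dots\supseteq S_n$ and $y_1,\dots,y_n$ be the successive values of $S$ and $y$ in the call's own loop.

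For $i<n$, the set $S_{i+1}$ is formed from the request that was pending when $\Chase(y_i,r\rho)$ stopped. That request misses $B(y_i,r\rho)$, so $S_{i+1}$ misses $B(z(S_i),r)$. Thus Lemma~\ref{lem:centers} applies.

The $i$-th recursive call starts and ends at $y_i$. So outside the recursive calls the player follows the path $c,y_1,\dots,y_n,c$, whose length is at most
\[\rho+6\sqrt{DL}\,\rho+\rho=C\rho/2.\]
Each recursive call serves fewer requests than the whole call. By induction, the recursive calls together travel at most $n\cdot Cr\rho\le C\rho/2$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\|\cdot\|$ be any norm on $\R^d$, and let $\phi$ be $1$-strongly convex for this norm with $0\le\phi\le D$ on the unit ball. Then nested convex body chasing has a deterministic online algorithm with competitive ratio at most
\[60\sqrt{dD\log(800d^2)}.\]
For $d\ge2$ this is $O(\sqrt{dD\log d})$, whatever the number of requests.
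\end{thm}

\begin{proof}
Lemmas~\ref{lem:doubling} and~\ref{lem:cost} give the ratio $16+48\sqrt{DL}$. This is at most $60\sqrt{DL}$ because $D\ge\frac12$ and $L\ge6$.
\end{proof}

The $\ell^p$ bounds follow from the same choices of $\phi$ as in \cite{BKLLS}. For $p\ge2$, take $\phi(x)=\frac12|x|^2$ and $D=\frac12d^{1-2/p}$. For $1<p\le2$, the function $\|x\|_p^2/(2(p-1))$ is $1$-strongly convex for $\|\cdot\|_p$ \cite[Lemma 17]{Shalev}, so we may take $D=1/(2(p-1))$. For $d\ge3$ and $1\le p<q=1+1/\log d$, we have $\|x\|_q\le\|x\|_p\le e\|x\|_q$, so running the $\ell^q$ algorithm loses at most a factor of $e$.

\begin{cor}
For $d\ge3$, nested convex bodies in $(\R^d,\|\cdot\|_p)$ can be chased with competitive ratio
\[
\begin{cases}
O\big(d^{1-1/p}\sqrt{\log d}\big)&\text{if }2\le p\le\infty,\\[3pt]
O\Big(\sqrt{d\log d\cdot\min\big(\tfrac1{p-1},\log d\big)}\Big)&\text{if }1\le p\le2.
\end{cases}
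\]
\end{cor}

These ratios are within a factor $O(\log d)$ of the lower bound $\Omega(\max(\sqrt d,d^{1-1/p}))$ proved in \cite{FL,BKLLS}.

\begin{thebibliography}{BBE+18}

\bibitem[ABC+19]{ABCGL}
C.~J. Argue, S.~Bubeck, M.~B. Cohen, A.~Gupta, and Y.~T. Lee.
A nearly-linear bound for chasing nested convex bodies.
In \emph{SODA}, 2019. arXiv:1806.08865.

\bibitem[AGTG21]{AGTG}
C.~J. Argue, A.~Gupta, Z.~Tang, and G.~Guruganesh.
Chasing convex bodies with linear competitive ratio.
\emph{J. ACM}, 68, 2021. arXiv:1905.11877.

\bibitem[BBE+18]{BBEKU}
N.~Bansal, M.~B\"ohm, M.~Eli\'a\v{s}, G.~Koumoutsos, and S.~W. Umboh.
Nested convex bodies are chaseable.
In \emph{SODA}, 2018. arXiv:1707.05527.

\bibitem[BKL+20]{BKLLS}
S.~Bubeck, B.~Klartag, Y.~T. Lee, Y.~Li, and M.~Sellke.
Chasing nested convex bodies nearly optimally.
In \emph{SODA}, 2020. Numbering refers to arXiv:1811.00999.

\bibitem[Chr26]{Christianson}
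N.~Christianson.
A linear lower bound for convex body chasing in every norm.
arXiv:2610.32670, 2026.

\bibitem[FL93]{FL}
J.~Friedman and N.~Linial.
On convex body chasing.
\emph{Discrete Comput. Geom.}, 9:293--321, 1993.

\bibitem[Kha90]{Khachiyan}
L.~G. Khachiyan.
An inequality for the volume of inscribed ellipsoids.
\emph{Discrete Comput. Geom.}, 5:219--222, 1990.

\bibitem[MG26]{MG}
D.~Mart\'inez-Rubio and C.~Guzm\'an.
Stable movement for nondual Lipschitz convex optimization: efficiency and nearly optimal oracle rates.
arXiv:2609.20701, 2026.

\bibitem[Sel20]{Sellke}
M.~Sellke.
Chasing convex bodies optimally.
In \emph{SODA}, 2020. arXiv:1905.11968.

\bibitem[Sha07]{Shalev}
S.~Shalev-Shwartz.
\emph{Online Learning: Theory, Algorithms, and Applications}.
PhD thesis, Hebrew University of Jerusalem, 2007.

\bibitem[TKE88]{TKE}
S.~P. Tarasov, L.~G. Khachiyan, and I.~I. Erlikh.
The method of inscribed ellipsoids.
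\emph{Soviet Math. Dokl.}, 37:226--230, 1988.

\bibitem[ZZL26]{ZZL}
Zhou Longfei, Haijun Zou, and Tianhao Liu.
A spectral proof of Khachiyan's ellipsoid conjecture.
arXiv:2609.28447, 2026.

\end{thebibliography}

\end{document}
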